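# Error distributions and optimal schemes for multidimensional SDEs with discontinuous drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the asymptotic distribution of the error of the Euler scheme for $dX=b(X)\,dt+dW$ in $\mathbb R^d$ when the drift is only locally of bounded variation. Multiplied by $n^{3/4}$, the error converges stably to the solution of a linear equation driven by a new Gaussian noise, which acts on the jump set of $b$. No smoothness of this set is needed. We also construct a scheme whose error is asymptotically smallest, in distribution, among all methods that use the same values of $W$. The Euler error is larger by the factor $1.60\ldots$, whatever the drift and the dimension. Rank-based market models serve as an example.

## 1. Introduction

An error bound for a numerical scheme does not tell where along the path the error arises, or whether another scheme could do better with the same input. A limit theorem for the error process answers both questions. The simplest equation with a discontinuous drift is $dX=-a\operatorname{sgn}(X)\,dt+dW$. If $X^n$ is its Euler approximation with step $1/n$, our main theorem gives
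$$
n^{3/4}(X_t-X^n_t)\Rightarrow_s\Big(\frac{\zeta(3/2)}{(2\pi)^{3/2}}\,a\,\big(1-e^{-4aL_t}\big)\Big)^{1/2}\mathcal N .
$$
Here $L$ is the occupation density of $X$ at zero, $\mathcal N$ is standard normal and independent of $W$, and $\Rightarrow_s$ is stable convergence.

The exponent has a simple explanation. About $n^{1/2}$ steps straddle the discontinuity. Each causes an error of order $1/n$, whose sign depends on the fine structure of the path. These errors add up like independent variables and are then transported by the linearized equation.

We turn this into a theorem in every dimension, for every drift that has linear growth and is locally of bounded variation. There is one integrability condition on the starting point, which holds for almost every point, and for every point in the usual examples. The surfaces of discontinuity may have corners, may cross, and may be dense. We then determine the best error distribution obtainable from the values of $W$ on the grid, and give a scheme that attains it.

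Limit theory for discretization errors with smooth coefficients was developed by Rootzén (1980), Kurtz and Protter (1991) and Jacod and Protter (1998). Dareiotis, Gerencsér and Lê (2023b) prove a limit theorem at rate $n^{1/2}$ for irregular drifts, but that limit vanishes for additive noise.

For scalar equations with discontinuous drift, moment bounds of order $3/4$, or arbitrarily close to it, are due to Neuenkirch and Szölgyenyi (2021) and Müller-Gronbach and Yaroslavtseva (2022). Lower bounds of the same order are due to Müller-Gronbach and Yaroslavtseva (2023) and Ellinger (2024). For $d\ge2$, Dareiotis, Gerencsér and Lê (2023a) obtain orders below $1/2+1/(2d)$ for indicators of Lipschitz domains, and Rauhögger (2025) obtains orders below $3/4$ when the discontinuities lie on a smooth hypersurface. Our results concern distributions rather than upper bounds on moments.

Closest to this paper are limit theorems for the approximation of scalar occupation integrals. See Jacod (1998), Ivanovs and Podolskij (2022), and, for integrands of bounded variation, the recent preprint arXiv:2612.41142. In dimension one, Theorem 2.4 below overlaps with these works. For $d\ge2$ we know of no earlier error distribution at rate $n^{3/4}$ and no sharp lower bound. The reduction to a quadrature problem by the transformations of Zvonkin and Girsanov follows Neuenkirch and Szölgyenyi (2021).

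Section 2 proves a limit theorem for quadrature errors along a Brownian path. Section 3 derives the error distribution for the SDE. Section 4 treats optimality, and Section 5 rank-based models.

## 2. General results

The main result of this section concerns sums that compare values of $b$ at nearby points of a Brownian path. Three lemmas construct and identify the limiting variance.

Time runs over $[0,1]$. We write $h=1/n$, $\varepsilon=\sqrt h$ and $t_k=kh$. Further, $p_t$ is the $N(0,tI)$ density and $P_t\mu=p_t*\mu$. The letter $K$ denotes constants, and "ucp" means uniformly on $[0,1]$ in probability.

For functions of bounded variation we refer to Ambrosio, Fusco and Pallara (2000), cited as AFP. The derivative $Db$ is the matrix of measures $(\partial_lb_j)_{j,l}$. The jump set $J$ is countably rectifiable. It has a unit normal $\nu$, and $b$ has a jump $[b]=b^+-b^-$ across it. On $J$ we have $Db=[b]\nu^\top\mathcal H^{d-1}$, where $\mathcal H^{d-1}$ is Hausdorff measure. Put
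$$
\Gamma=[b][b]^\top\,\mathcal H^{d-1}|_J .
$$

**Condition 2.1.** The Borel function $b:\mathbb R^d\to\mathbb R^d$ is locally of bounded variation, $|b(x)|\le K(1+|x|)$, and the starting point $x_0$ satisfies
$$
\int_0^1\int_{|x-x_0|<1}p_t(x-x_0)\,|Db|(dx)\,dt<\infty. \tag{1}
$$

By Fubini's theorem, (1) holds for almost every $x_0$. It holds whenever $|Db|(B(x_0,r))=O(r^{d-1})$ as $r\to0$, and hence always if $d=1$.

In the rest of this section we assume Condition 2.1 and that $b$ has compact support. Then $|\Gamma|\le K|Db|$, and $G(|Db|)<\infty$, where
$$
G(m)=\int_0^\infty e^{-t}P_tm(x_0)\,dt .
$$
Let $B$ be the canonical Brownian motion started at $x_0$, with filtration $(\mathcal F_t)$.

**Definition 2.2.** Random elements $Y^n$ on Wiener space *converge stably* to $Y$, defined on an extension of the space, if $(B,Y^n)\Rightarrow(B,Y)$. We then write $Y^n\Rightarrow_sY$.

Stable convergence holds jointly with any sequence that converges in probability. It is preserved when the measure is multiplied by densities that converge in $L^1$.

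We shall repeatedly split $|Db|$ into two parts. Let $m'$ be its restriction to
$$
\{x:\ |Db|(B(x,r))\le Rr^{d-1}\text{ for all }r>0\},
$$
and let $m''=|Db|-m'$. Then $m'(B(x,r))\le R(2r)^{d-1}$ for all $x$ and $r$. The points where $|Db|$ has infinite upper $(d-1)$-density form an $\mathcal H^{d-1}$-null set, and $|Db|$ does not charge such sets (AFP, Theorem 2.56 and Lemma 3.76). Therefore
$$
P_tm'\le K_R\,t^{-1/2},\qquad G(m'')\to0\quad\text{as }R\to\infty. \tag{2}
$$

**Lemma 2.3.** *Let $\mu$ be a signed measure with $|\mu|\le K|Db|$. As $\delta\to0$, the processes $\int_0^tP_\delta\mu(B_s)\,ds$ converge in $L^1$, for the supremum norm, to a continuous adapted process $A^\mu$ of finite variation.*

*Proof.* Split $\mu=\mu'+\mu''$ in the same way as $|Db|$. For $\delta\le1$, the expected variation of the process is at most $KG(|Db|)$, and the part due to $\mu''$ is at most $KG(m'')$. By (2) and Fatou's lemma, it suffices to prove the Cauchy property for $\mu'$.

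For $\delta'<\delta$ let $v=\int_{\delta'}^\delta P_s\mu'\,ds$. Then $\|v\|_\infty\le K_R\sqrt\delta$, and Itô's formula gives
$$
\int_0^t(P_\delta\mu'-P_{\delta'}\mu')(B_s)\,ds=v(B_t)-v(x_0)-\int_0^t\nabla v(B_s)\,dB_s .
$$
Itô's formula for $v^2$ gives $\mathbb E\int_0^1|\nabla v(B_s)|^2ds\le\|v\|_\infty^2+K\|v\|_\infty$. Doob's inequality finishes the proof. ∎

Applying the lemma entrywise, define
$$
A=A^{Db},\qquad C=A^\Gamma .
$$
Let $Z$ be a continuous process which, given $B$, is centered Gaussian with independent increments and covariance $C$.

Let $w$ be a standard Brownian motion on $[0,1]$. A *weight* is a signed measure $M_w$ on $\mathbb R^d$, depending measurably on $w$, such that

* $M_w(\mathbb R^d)=0$, $\ \sup_w|M_w|(\mathbb R^d)<\infty$ and $\mathbb EM_w=0$;
* the measure $\mathbb E[(1+|w_1|)|M_w|]$ has moments of all orders;
* $\mathbb E|\hat M_w(\theta)|^2$ depends only on $|\theta|$, where the hat denotes the Fourier transform.

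Its variance constant is
$$
c=-\frac12\,\mathbb E\iint|(y-y')\cdot e|\,M_w(dy)M_w(dy')
=\frac1{2\pi}\int_{\mathbb R}\mathbb E|\hat M_w(re)|^2\,\frac{dr}{r^2}, \tag{3}
$$
where $e$ is any unit vector. Both expressions equal $\mathbb E\int M_w(\{y\cdot e>t\})^2dt$, the second by Plancherel's theorem. With $w^k_s=\varepsilon^{-1}(B_{t_k+sh}-B_{t_k})$, put
$$
\xi_k=n^{-1/4}\int b(B_{t_k}+\varepsilon y)\,M_{w^k}(dy).
$$

**Theorem 2.4.** *Let $M$ be a weight and $\varphi:\mathbb R^d\to\mathbb R^{d\times d}$ bounded and continuous.*

(i) *We have*
$$
S^n_t:=\sum_{k<\lfloor nt\rfloor}\varphi(B_{t_k})\xi_k\ \Rightarrow_s\ S_t:=\sqrt c\int_0^t\varphi(B_s)\,dZ_s
$$
*as processes.*

(ii) *Suppose also that $\mathbb E[M_w\mid w_1]=0$. Let $\Theta_n$ be measurable with respect to $\mathcal G_n=\sigma(B_{t_0},\dots,B_{t_n})$, with values in a compact metric space. Then in every limit point $(B,\Theta,S)$ of $(B,\Theta_n,S^n)$, the variables $\Theta$ and $S$ are conditionally independent given $B$.*

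The proof uses two further lemmas. For a finite measure $\rho$ with moments of all orders, set
$$
\omega_n(x)=\varepsilon^{-1}\int|b(x+\varepsilon y)-b(x)|\,\rho(dy).
$$

**Lemma 2.5.** (i) $\sup_n\mathbb E\,h\sum_{k\le n}\omega_n(B_{t_k})<\infty$.

(ii) *If $|f_n|\le K\omega_n$ and $f_n\,dx\to\mu$ vaguely, where $|\mu|\le K|Db|$, then $h\sum_{k<\lfloor nt\rfloor}f_n(B_{t_k})\to A^\mu_t$ ucp.*

*Proof.* Mollification gives the inequality between measures
$$
|b(x+z)-b(x)|\,dx\le|z|\int_0^1|Db|*\delta_{-sz}\,ds .
$$
In particular $\sup_n\int\omega_n\,dx<\infty$. Use the inequality with $z=\varepsilon y$ for $|y|\le n^{1/6}$, and use the boundedness of $b$ for larger $y$. This yields
$$
\omega_n\le K\sqrt n,\qquad \omega_n\,dx\le|Db|*\rho_n+o(1)\,dx,
$$
where the measures $\rho_n$ have bounded mass and are carried by $\{|z|\le n^{-1/3}\}$.

If $0\le f\le K\sqrt n$ and $f\,dx\le Km*\rho_n+o(1)\,dx$, then
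$$
h\sum_{k=0}^{2n}P_{t_k}f(x_0)\le KG(m)+o(1). \tag{4}
$$
Indeed, the terms with $t_k<n^{-2/3}$ contribute $O(n^{-1/6})$. For the other terms, $p_{t_k}(x+z)\le Kp_{2s}(x)$ whenever $|z|\le n^{-1/3}$ and $s\in[t_k,t_{k+1}]$. Taking $f=\omega_n$ proves (i).

For (ii), write $f_n=f'+f''$, with both parts bounded by $K\sqrt n$ and
$$
|f'|\,dx\le Km'*\rho_n,\qquad |f''|\,dx\le Km''*\rho_n+o(1)\,dx .
$$
Fix $0<\delta<1$ and put $l=\lceil n\delta\rceil$. By (4),
$$
\mathbb E\,h\sum_{k<n}|f''-P_{lh}f''|(B_{t_k})\le KG(m'')+o(1).
$$

Next let $v=h\sum_{j=0}^{l-1}P_{jh}f'$. Then $v-P_hv=h(f'-P_{lh}f')$, and (2) gives $\|v\|_\infty\le Kn^{-1/2}+K_R\sqrt\delta$. The partial sums of $(v-P_hv)(B_{t_k})$ differ by at most $2\|v\|_\infty$ from the martingale with increments $v(B_{t_{k+1}})-P_hv(B_{t_k})$. By (4), the terminal second moment of this martingale is
$$
\mathbb Ev(B_1)^2-v(x_0)^2+\sum_{k<n}\mathbb E\big(v^2-(P_hv)^2\big)(B_{t_k})\le\|v\|_\infty^2+K\|v\|_\infty .
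$$
Thus replacing $f_n$ by $P_{lh}f_n$ causes an error that vanishes ucp when first $n\to\infty$, then $\delta\to0$ and then $R\to\infty$.

For fixed $\delta$, $P_{lh}f_n\to P_\delta\mu$ locally uniformly. Hence the modified sums converge uniformly to $\int_0^tP_\delta\mu(B_s)\,ds$, and Lemma 2.3 completes the proof. ∎

The next lemma explains why only the jumps of $b$ enter the variance. Formulas of this kind appear in Poliakovsky (2018). We write $v^{\otimes2}=vv^\top$.

**Lemma 2.6.** *For $y\in\mathbb R^d$, the measures $\varepsilon^{-1}(b(x+\varepsilon y)-b(x))^{\otimes2}dx$ have total variation at most $K|y|$ and converge vaguely to $|y\cdot\nu|\,\Gamma$ as $\varepsilon\to0$.*

*Proof.* By scaling, take $|y|=1$. First let $f:\mathbb R\to\mathbb R^d$ have bounded variation, and let $\chi\in C_c(\mathbb R)$. Then
$$
\frac1\varepsilon\int\chi(t)(f(t+\varepsilon)-f(t))^{\otimes2}dt
=\iint\Big[\frac1\varepsilon\int\chi(t)\mathbf 1_{\{s,s'\in(t,t+\varepsilon]\}}dt\Big]Df(ds)\,Df(ds')^\top .
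$$
The bracket is bounded and tends to $\chi(s)\mathbf 1_{\{s=s'\}}$. So the expression tends to $\sum_s\chi(s)[f](s)^{\otimes2}$. It is bounded by $2\|\chi\|_\infty\|f\|_\infty|Df|(\mathbb R)$.

Apply this on the lines parallel to $y$. The variations of the restrictions of $b$ integrate, over these lines, to at most $|Db|(\mathbb R^d)$. On almost every line, the jumps occur exactly at the points of $J$ and equal $\pm[b]$ (AFP, Theorems 3.103 and 3.108). Dominated convergence and the area formula for the projection of $J$ along $y$, whose Jacobian is $|y\cdot\nu|$, give the result. ∎

*Proof of Theorem 2.4.* We use the following case of the criterion in Jacod and Shiryaev (2003, Theorem IX.7.28). Consider martingale differences on the grid, bounded by constants that tend to zero. Suppose that the sums of their conditional covariances converge in probability to a continuous process, and that the sums of their conditional covariances with the increments of $B$ tend to zero in probability. Then the partial sums converge stably to the conditionally Gaussian martingale with that covariance process.

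*Step 1.* The $\xi_k$ are martingale differences with $|\xi_k|\le Kn^{-1/4}$. Take $\rho=\mathbb E[(1+|w_1|)|M_w|]$. Since $M_w$ has mass zero,
$$
\mathbb E\big[(1+|w^k_1|)|\xi_k|\,\big|\,\mathcal F_{t_k}\big]\le n^{-3/4}\omega_n(B_{t_k}). \tag{5}
$$
By Lemma 2.5(i), the sum of the conditional covariances with the increments $\varepsilon w_1^k$ of $B$ is $O(n^{-1/4})$ in $L^1$.

*Step 2.* We have $\mathbb E[\xi_k^{\otimes2}\mid\mathcal F_{t_k}]=hf_n(B_{t_k})$, where, again since $M_w$ has mass zero,
$$
f_n(x)=-\frac1{2\varepsilon}\,\mathbb E\iint\big(b(x+\varepsilon y)-b(x+\varepsilon y')\big)^{\otimes2}M_w(dy)M_w(dy').
$$
By (5), $|f_n|\le K\omega_n$. Translation by $\varepsilon y'$ does not change a vague limit. Hence Lemma 2.6, dominated convergence and (3) give $f_n\,dx\to c\,\Gamma$.

By Lemma 2.5, the partial sums of $hf_n(B_{t_k})$ converge ucp to $cC$ and have tight variations. Since $\varphi(B)$ is continuous, the conditional covariance process of $S^n$ converges to $c\int\varphi(B)\,dC\,\varphi(B)^\top$. This proves (i).

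*Step 3.* Under the assumption in (ii), the $\xi_k$ are independent and centered given $\mathcal G_n$. The variable $\mathbb E[\xi_k^{\otimes2}\mid\mathcal G_n]$ depends only on $B_{t_k}$ and $B_{t_{k+1}}$. So the variables $\mathbb E[\xi_k^{\otimes2}\mid\mathcal G_n]-hf_n(B_{t_k})$ are martingale differences, and the sum of their second moments is at most
$$
\sum_k\mathbb E|\xi_k|^4\le Kn^{-1/2}\sum_k\mathbb E|\xi_k|^2\to0 .
$$
Thus the covariance of $S^n$ given $\mathcal G_n$ has the same limit as in Step 2.

Apply the functional Lindeberg theorem conditionally, along subsequences on which this covariance converges almost surely. For bounded continuous $\psi$, we get $\mathbb E[\psi(S^n)\mid\mathcal G_n]\to\mathbb E[\psi(S)\mid B]$ in probability. The polygonal interpolation of $B$ is $\mathcal G_n$-measurable and converges to $B$. Hence, for bounded uniformly continuous $F$,
$$
\mathbb E\big[F(B,\Theta_n)\psi(S^n)\big]-\mathbb E\big[F(B,\Theta_n)\,\mathbb E[\psi(S)\mid B]\big]\to0 .
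$$
This gives (ii). ∎

## 3. Approximation of stochastic differential equations

We now assume only Condition 2.1, and apply Theorem 2.4 to
$$
X_t=x_0+\int_0^tb(X_s)\,ds+W_t .
$$
This equation has a unique strong solution, by Veretennikov (1981) and localization. We consider schemes with $X^n_0=x_0$ and
$$
X^n_t=X^n_{t_k}+(t-t_k)\beta_k+W_t-W_{t_k},\qquad t_k\le t\le t_{k+1}.
$$
The *Euler scheme* has $\beta_k=b(X^n_{t_k})$. The *bridge scheme* has $\beta_0=b(x_0)$ and $\beta_k=q_n(X^n_{t_{k-1}},X^n_{t_k})$, where
$$
q_n(x,x')=\int_0^1P_{s(1-s)h}b\big((1-s)x+sx'\big)\,ds .
$$
Thus it uses the mean of $b$ along a Brownian bridge over the preceding step.

In both cases we allow $\beta_k$ to be replaced by any Borel function of $X^n_{t_0},\dots,X^n_{t_k}$ that differs from it by $o(n^{-3/4})$, uniformly.

If $b$ has compact support, the law of $X$ is equivalent to that of $B$. So $A$, $C$ and $Z$ are defined with $X$ in place of $B$. In general, we define them up to the exit time from a ball by multiplying $b$ by a smooth cutoff equal to one on that ball. The result does not depend on the cutoff.

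**Theorem 3.1.** *Under Condition 2.1,*
$$
n^{3/4}(X-X^n)\Rightarrow_s\sqrt c\;U\quad\text{in }C([0,1],\mathbb R^d),\qquad U_t=\int_0^tdA_s\,U_s+Z_t .
$$
*For the Euler scheme and the bridge scheme, respectively, $c$ equals*
$$
c_E=\frac{\zeta(3/2)}{(2\pi)^{3/2}}\approx0.1659,\qquad
c_B=\frac{13\sqrt2-15\log(1+\sqrt2)}{45\sqrt\pi}\approx0.0647 .
$$
*Given $W$, the vector $U_t$ is centered Gaussian with covariance*
$$
\Sigma_t=\Psi_t\Big(\int_0^t\Psi_s^{-1}\,dC_s\,\Psi_s^{-\top}\Big)\Psi_t^\top,\qquad\Psi_t=I+\int_0^tdA_s\,\Psi_s. \tag{6}
$$
*Finally, $\mathbb P(U_1\ne0)>0$ if and only if $\mathcal H^{d-1}(J)>0$.*

All of $Db$ takes part in transporting the error, but only the jump part creates error of order $n^{-3/4}$.

We first find the weights of the two schemes. Let $O_w=\int_0^1\delta_{w_s}ds$. Let $\kappa$ be the measure with
$$
\hat\kappa(\theta)=\frac1{1-e^{-z}}-\frac1z=1-\frac{1-e^{-z}}z+\Big(\frac1{e^z-1}-\frac{e^{-z}}z\Big),\qquad z=\frac{|\theta|^2}2 .
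$$
The last bracket is a Schwartz function of $\theta$. So $\kappa$ is $\delta_0-\mathbb EO_w$ plus a Schwartz density, and $|\kappa|$ has moments of all orders.

**Lemma 3.2.** *The measures*
$$
M^E_w=O_w-\delta_0-\kappa*\delta_{w_1}+\kappa,\qquad M^B_w=O_w-\mathbb E[O_w\mid w_1]
$$
*are weights, with variance constants $c_E$ and $c_B$.*

*Proof.* We have $\mathbb E\hat M^E_w=(1-e^{-z})/z-1+(1-e^{-z})\hat\kappa=0$. The other properties of a weight are immediate.

To compute $c_E$, extend $w$ to $[0,\infty)$. The variables $e^{i\theta\cdot w_k}\hat M^E_{w_{k+\cdot}-w_k}(\theta)$ are orthogonal and have equal second moments. Their sum over $k<l$ is
$$
\int_0^le^{i\theta\cdot w_s}ds-\sum_{k<l}e^{i\theta\cdot w_k}+O(1).
$$
Take second moments using $\mathbb Ee^{i\theta\cdot(w_s-w_t)}=e^{-z|s-t|}$, divide by $l$ and let $l\to\infty$. This gives
$$
\mathbb E|\hat M_w^E(\theta)|^2=\coth\frac z2-\frac2z=\sum_{k\ge1}\frac{4z}{z^2+4\pi^2k^2}.
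$$
By (3), the constant is
$$
\frac1{2\pi}\sum_{k\ge1}\int_{\mathbb R}\frac{8\,dr}{r^4+16\pi^2k^2}=\frac{\zeta(3/2)}{(2\pi)^{3/2}} .
$$

For $M^B$, let $w'$ be a conditionally independent copy of $w$ given $w_1$. Each coordinate of $w_s-w'_t$ has variance $s+t-2st$. The first formula in (3) therefore gives
$$
\frac1{\sqrt{2\pi}}\int_0^1\!\!\int_0^1\big(\sqrt{s+t-2st}-\sqrt{|s-t|}\big)\,ds\,dt
=\frac1{\sqrt{2\pi}}\Big(\frac{10}9-\frac{\sqrt2}3\log(1+\sqrt2)-\frac8{15}\Big)=c_B. \qquad∎
$$

The constant $c_B$ also occurs in the optimal estimation of scalar occupation times; see Ivanovs and Podolskij (2022).

Next we recall the transformation of Zvonkin (1974). Let $b$ have compact support. The kernel of $\nabla(\lambda-\Delta/2)^{-1}$ has $L^1$ norm $O(\lambda^{-1/2})$. So, for large $\lambda$, contraction gives a solution $u$ of
$$
\tfrac12\Delta u+\varphi b=\lambda u,\qquad\varphi=I+\nabla u,\qquad\|\nabla u\|_\infty\le\tfrac12. \tag{7}
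$$
By the Calderón–Zygmund estimate, $u\in W^{2,p}$ for all $1<p<\infty$. Hence $\varphi$ is Hölder continuous of every order below one. We shall also use the consequence of Hölder's inequality that
$$
\mathbb E\int_0^1|g(B_s)|^2ds\le K\|g\|_p^2,\qquad p>\max(d,2). \tag{8}
$$

**Lemma 3.3.** *Let $b$ have compact support. Then $\varphi(B)$ is a semimartingale, and*
$$
d\varphi(B)=\sum_j\partial_j\varphi(B)\big(dB^j-b_j(B)\,dt\big)+\lambda\nabla u(B)\,dt-\varphi(B)\,dA .
$$

*Proof.* Differentiating (7) gives
$$
\tfrac12\Delta\varphi=\lambda\nabla u-\sum_jb_j\partial_j\varphi-\varphi\,Db
$$
in the sense of distributions. Apply Itô's formula to $P_\delta\varphi(B)$ and let $\delta\to0$. By (8), all terms except the one containing $Db$ converge.

For that term, $|P_\delta(\varphi Db)-\varphi P_\delta Db|\le K\delta^{1/4}P_{2\delta}|Db|$. The integral of this bound along $B$ tends to zero in $L^1$. Finally, $\int\varphi(B)P_\delta Db(B)\,ds\to\int\varphi(B)\,dA$, since the processes in Lemma 2.3 have tight variations and $\varphi(B)$ is continuous. ∎

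*Proof of Theorem 3.1.* In Steps 1–4 we assume that $b$ has compact support. Write $\beta^n_s=\beta_k$ on $[t_k,t_{k+1})$, and put
$$
Y^n_t=n^{3/4}\int_0^t\varphi(X^n_s)\big(b(X^n_s)-\beta^n_s\big)\,ds .
$$
Both $\beta^n$ and $Y^n$ are functionals of the path $X^n$.

*Step 1.* Evaluate these functionals at $B$. We show that $Y^n-S^n\to0$ ucp, where $S^n$ is formed with the weight of the scheme. The permitted perturbation of $\beta_k$ changes $Y^n$ by $o(1)$, so we may ignore it.

By the definition of the weights,
$$
n^{3/4}\int_{t_k}^{t_{k+1}}\big(b(B_s)-\beta_k\big)\,ds=\xi_k+n^{-1/4}(\gamma_{k+1}-\gamma_k). \tag{9}
$$
Here $\gamma_k=\int b(B_{t_k}+\varepsilon y)\,\kappa(dy)$ for the Euler scheme and $\gamma_k=\beta_k$ for the bridge scheme. In both cases $\gamma_k$ is uniformly bounded and $\mathcal F_{t_k}$-measurable.

For a suitable $\rho$, each of
$$
n\int_{t_k}^{t_{k+1}}|b(B_s)-b(B_{t_k})|\,ds,\qquad|b(B_{t_{k+1}})-b(B_{t_k})|,\qquad|q_n(B_{t_k},B_{t_{k+1}})-b(B_{t_k})|
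$$
has conditional mean at most $\varepsilon\omega_n(B_{t_k})$ given $\mathcal F_{t_k}$. The same holds for $|\gamma_{k+1}-\gamma_k|$ in the Euler case. Lemma 2.5(i) and the triangle inequality give, for both schemes,
$$
\mathbb E\int_0^1|b(B_s)-\beta^n_s|\,ds\le Kn^{-1/2},\qquad\mathbb E\sum_{k<n}|\gamma_{k+1}-\gamma_k|\le Kn^{1/2}. \tag{10}
$$

By Hölder continuity, the largest oscillation of $\varphi(B)$ over a grid interval is $o(n^{-1/4})$ almost surely. By the first bound in (10), we may thus replace $\varphi(B_s)$ in $Y^n$ by $\varphi_k=\varphi(B_{t_k})$. An incomplete last interval contributes $O(n^{-1/4})$. In view of (9), it remains to bound $n^{-1/4}$ times
$$
\sum_{k<l}\varphi_k(\gamma_{k+1}-\gamma_k)
=\varphi_l\gamma_l-\varphi_0\gamma_0-\sum_{k<l}(\varphi_{k+1}-\varphi_k)\gamma_k-\sum_{k<l}(\varphi_{k+1}-\varphi_k)(\gamma_{k+1}-\gamma_k).
$$
The first sum on the right integrates a bounded predictable process against the fixed semimartingale $\varphi(B)$. Its maximum over $l$ is therefore tight. The second sum is $o_p(n^{1/4})$ uniformly in $l$, by (10). This proves the claim.

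*Step 2.* By Girsanov's theorem, the laws of $X^n$ and $X$ have densities $\Lambda_n$ and $\Lambda$ with respect to the law of $B$. By (10) and boundedness, $\beta^n\to b(B)$ in $L^2(ds\otimes\mathbb P)$. So $\Lambda_n\to\Lambda$ in probability, and hence in $L^1$.

The driving motion is the functional $W=X^n-x_0-\int\beta^n\,ds$. Evaluated at $B$, it converges ucp to $B-x_0-\int b(B)\,ds$. Step 1 and Theorem 2.4(i) now give, on the original space,
$$
(W,Y^n)\Rightarrow(W,Y),\qquad Y=\sqrt c\int\varphi(X)\,dZ. \tag{11}
$$

*Step 3.* Let $\Phi(x)=x+u(x)$ and $V^n=n^{3/4}(\Phi(X)-\Phi(X^n))$. By (7) and the Itô–Krylov formula for $W^{2,p}$ functions,
$$
V^n=Y^n+n^{3/4}\lambda\int\big(u(X)-u(X^n)\big)\,ds+n^{3/4}\sum_j\int\big(\partial_ju(X)-\partial_ju(X^n)\big)\,dW^j .
$$
Also $V^n=Q^n\,n^{3/4}(X-X^n)$, where $Q^n=\int_0^1\varphi(X^n+r(X-X^n))\,dr$ satisfies $\|Q^n-I\|\le1/2$.

For $f=u$ or $f=\partial_ju$, put
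$$
D_f(x,y)=\nabla f(x)+\frac{\big(f(x)-f(y)-\nabla f(x)(x-y)\big)(x-y)^\top}{|x-y|^2},\qquad D_f(x,x)=\nabla f(x).
$$
Then $f(x)-f(y)=D_f(x,y)(x-y)$. For $q>d$ and $r=|x-y|$, Morrey's inequality gives
$$
|D_f(x,y)-\nabla f(x)|\le K\Big(r^{-d}\int_{B(x,r)}|\nabla f-\nabla f(x)|^q\Big)^{1/q}.
$$
Hence, for almost every $x$, $D_f(x,y)\to\nabla f(x)$ as $y\to x$. By the maximal theorem, $\sup_y|D_f(x,y)|\le g(x)$ for some $g$ that belongs to $L^p$ for all $q<p<\infty$. By (8) and equivalence of laws, $\int_0^1g(X_s)^2ds<\infty$ almost surely.

We have thus obtained the linear equation
$$
V^n=Y^n+\int dN^n\,V^n,\qquad dN^n=\Big(\lambda D_u(X,X^n)\,dt+\sum_jD_{\partial_ju}(X,X^n)\,dW^j\Big)(Q^n)^{-1}, \tag{12}
$$
whose coefficients are bounded by $Kg(X)$.

Divide (12) by $n^{3/4}$, and stop when $\int_0^t(1+g(X)^2)\,ds$ reaches $R$ or $n^{-3/4}|Y^n|$ reaches $\eta$. Doob's and Gronwall's inequalities, applied in the clock $\int(1+g(X)^2)\,ds$, bound the second moment of the stopped supremum by $K_R\eta^2$. Since $Y^n$ is tight, it follows that $X^n\to X$ ucp.

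Consequently $Q^n\to\varphi(X)$ ucp. By dominated convergence, $N^n\to N$ ucp, where
$$
dN=\Big(\lambda\nabla u(X)\,dt+\sum_j\partial_j\varphi(X)\,dW^j\Big)\varphi(X)^{-1}.
$$

*Step 4.* We use the following case of Kurtz and Protter (1991, Theorem 5.4). Suppose that in (12) the $Y^n$ are continuous and adapted, and that the $N^n$ are continuous semimartingales with tight quadratic variations and tight variations of the drift. If $(Y^n,N^n)\Rightarrow(Y,N)$, then $(Y^n,N^n,V^n)\Rightarrow(Y,N,V)$, where $V$ is the unique solution of
$$
V=Y+\int dN\,V. \tag{13}
$$
The assumptions hold by (11) and Step 3. Since $V$ is a measurable function of $(Y,N)$, the convergence is joint with $W$.

Lemma 3.3, transferred to $X$, reads $d\varphi(X)=dN\,\varphi(X)-\varphi(X)\,dA$. The martingale $Z$ is orthogonal to $W$, so integration by parts gives
$$
d\big(\varphi(X)U\big)=dN\,\varphi(X)U+\varphi(X)\,dZ .
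$$
Thus $V=\sqrt c\,\varphi(X)U$, and $n^{3/4}(X-X^n)=(Q^n)^{-1}V^n\Rightarrow_s\sqrt c\,U$.

*Step 5.* For general $b$, choose a smooth cutoff $\chi$ equal to one on $B(x_0,R+2)$. Then $\chi b$ satisfies Condition 2.1. Run the scheme for $b$ until a grid value leaves $B(x_0,R+1)$, and run the scheme for $\chi b$ afterwards.

Before the switch, the two formulas for $\beta_k$ agree for the Euler scheme and differ by $O(e^{-n})$ for the bridge scheme. So this is a permitted scheme for $\chi b$, and Steps 1–4 apply to it. If $X$ stays in $B(x_0,R)$ and the error of this scheme stays below one, then its error equals that of the original scheme. Letting $R\to\infty$ proves the convergence.

Formula (6) is variation of constants. If $\mathcal H^{d-1}(J)=0$, then $C=0$. Otherwise, restrict $\Gamma$ to a ball on which it is nonzero. By Lemma 2.3, the corresponding functional of $B$ has nonzero mean. The laws of $X$ and $B$ are equivalent up to the exit time from any ball, so $\mathbb P(C_1\neq0)>0$. On that event $\Sigma_1\ne0$. ∎

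## 4. Designing a scheme with minimal error

The bridge scheme replaces each drift integral by its Brownian conditional mean given the grid. The next result shows that no other use of the grid values can reduce the remaining error.

**Theorem 4.1.** *Assume Condition 2.1, and let $F_n$ be any Borel function of $W_{1/n},W_{2/n},\dots,W_1$ with values in $\mathbb R^d$. For every $r>0$,*
$$
\limsup_{n\to\infty}\mathbb P\big(n^{3/4}|X_1-F_n|\le r\big)\le\mathbb P\big(\sqrt{c_B}\,|U_1|\le r\big).
$$
*For the bridge scheme the probabilities converge to the right-hand side. Moreover, for every $p>0$,*
$$
\liminf_{n\to\infty}n^{3p/4}\,\mathbb E|X_1-F_n|^p\ge c_B^{p/2}\,\mathbb E|U_1|^p .
$$

*Proof.* As in Step 5, we may assume that $b$ has compact support. Let $X^n$ be the bridge scheme. The grid values of $W$ and of $X^n$ determine each other. Hence $\Theta_n=n^{3/4}(X^n_1-F_n)$ is a function of the grid values of $X^n$. Regard it as taking values in the one-point compactification of $\mathbb R^d$.

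Take a subsequence that realizes the upper limit and along which $(W,\Theta_n,Y^n)\Rightarrow(W,\Theta,Y)$. Apply Theorem 2.4(ii) in Steps 1 and 2 of the preceding proof. The limiting density $\Lambda$ depends only on the path, so it preserves conditional independence given the path. Since $X$ and $W$ generate the same $\sigma$-field, $\Theta$ and $Y$ are conditionally independent given $W$.

The limit $U$ is a function of $(W,Y)$. Therefore
$$
n^{3/4}(X_1-F_n)\Rightarrow\sqrt{c_B}\,U_1+\Theta,
$$
where $U_1$ is centered Gaussian given $(W,\Theta)$, and the sum is infinite when $\Theta=\infty$.

By Anderson (1955), translating a centered Gaussian law cannot increase the mass of a centered ball. The portmanteau theorem now gives the first assertion. The second follows from Theorem 3.1, since $|U_1|$ has no atoms in $(0,\infty)$. The last follows by integrating tail probabilities and applying Fatou's lemma. ∎

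Thus, whenever $\mathcal H^{d-1}(J)>0$, the order $3/4$ cannot be improved on this grid. The limiting Euler error is $\sqrt{c_E/c_B}\approx1.60$ times the optimal one. Equivalently, the Euler scheme needs about $1.87$ times as many steps for the same accuracy.

## 5. Application to rank-based market models

In a rank-based model with unit volatilities, the logarithmic capitalization $X^i$ has drift $g_k$ when it is the $k$th smallest; see Banner, Fernholz and Karatzas (2005). The drift jumps across the intersecting hyperplanes $x_i=x_j$, and Condition 2.1 holds for every starting point.

For $i<j$, consider the part of $\{x_i=x_j\}$ on which these two coordinates occupy ranks $k$ and $k+1$. Let $L^{ijk}$ be the functional in Lemma 2.3 associated with $2^{-1/2}\mathcal H^{d-1}$ on this part. There
$$
\nu=(e_i-e_j)/\sqrt2,\qquad[b]=(g_{k+1}-g_k)(e_i-e_j).
$$
Hence Theorem 3.1 holds with
$$
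A=\sum_{i<j}\sum_k(g_{k+1}-g_k)(e_i-e_j)^{\otimes2}L^{ijk},\qquad
C=\sqrt2\sum_{i<j}\sum_k(g_{k+1}-g_k)^2(e_i-e_j)^{\otimes2}L^{ijk}.
$$

In the Atlas model, $g_1=a>0$ and all other $g_k$ vanish. Then $A$ is symmetric and $C=-\sqrt2\,aA$. Since $d(\Psi^{-1}\Psi^{-\top})=-2\Psi^{-1}dA\,\Psi^{-\top}$, formula (6) becomes
$$
\Sigma_t=\frac a{\sqrt2}\big(I-\Psi_t\Psi_t^\top\big).
$$
So the limiting conditional variance of the normalized Euler error, in any unit direction, is at most $c_Ea/\sqrt2$. The bound is the same for every number of stocks and for every path.

The same calculation for $b=-a\operatorname{sgn}$, where $A=-2aL$ and $C=4a^2L$, gives the formula in the Introduction. For $a>0$ the limiting variance stays below $c_Ea$. For $a<0$ it grows exponentially with the local time at the discontinuity.
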